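\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

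\title{The size of the Johnson image in fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the Johnson homomorphisms of the mapping class group when
  the genus $g\geq 2$ is fixed and the degree $k$ tends to infinity.
  For a closed surface, we prove that their image is an exponentially
  small part of the Lie algebra of outer derivations. The same holds
  for any finitely generated group of symplectic outer automorphisms
  of the Malcev Lie algebra of the surface. For a surface with one
  boundary component, it follows that the image has rank
  $(g+\sqrt{g^2-1})^k/k$ up to an exponentially small relative error.
  We also obtain the asymptotic multiplicity of every irreducible
  representation in this image.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article is concerned with a basic question on mapping class
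groups: among all the automorphisms of the nilpotent quotients of a
surface group, how many come from homeomorphisms? The action on these
quotients defines a filtration of the mapping class group, introduced
by Johnson \cite{johnson_ab,johnson_survey}. Johnson and Morita
\cite{morita} embedded its successive quotients in a graded Lie
algebra of derivations. In genus $g$ and over $\QQ$, this gives
inclusions
\begin{equation*}
  \fm_{g,1}\subset\fh \qquad\text{and}\qquad \fm_g\subset\fo,
\end{equation*}
for the surface with one boundary component and for the closed
surface. Here $\fh$ consists of the symplectic derivations of a free
Lie algebra, and $\fo$ of the outer derivations of the graded Lie
algebra $\fp$ of the surface group. The Johnson cokernel problem asks
how far these inclusions are from equalities; see \cite{kuno} for a
recent survey.

Much is known when the genus is large with respect to the degree.
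Hain \cite{hain} proved that the Johnson image is generated in degree
$1$ as soon as $g\geq 3$. Parts of the cokernel were detected by the
traces of Morita \cite{morita} and of Enomoto and Satoh \cite{es}, and
by their generalisations \cite{ck,nw}. The Koszul property of the
Torelli Lie algebra in a stable range was proved in \cite{krw,fnw}.

These stable results do not give the size of the image when the genus
is fixed and the degree $k$ grows. Let $\beta=g+\sqrt{g^2-1}$. By a
formula of Labute \cite{labute}, one has
\begin{equation*}
  \dim\fp(k)\sim\frac{\beta^k}{k}
  \qquad\text{and}\qquad
  \dim\fo(k)\sim(\beta^2-1)\frac{\beta^k}{k^2}.
\end{equation*}
To our knowledge, it was not known whether $\fm_g(k)$ occupies a
positive proportion of $\fo(k)$. Our main result settles this
question: for every $g\geq 2$, there exists $\sigma<\beta$ such that
\begin{equation*}
  \dim\fm_g(k)=O(\sigma^k).
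\end{equation*}
This is proved in section \ref{closed}. The reason is the factor $k^2$
above, which makes the Hilbert series of $\fo$ converge at $1/\beta$.
As Anick observed \cite{anick}, the Hilbert series of a finitely
generated graded algebra diverges at its radius of convergence. We
apply a variant of this fact to an enveloping algebra. The argument
needs no Hodge theory, and uses nothing about the mapping class group
beyond its finite generation.

We then turn to the surface with one boundary component, and obtain in
section \ref{bordered} the formula
\begin{equation*}
  \dim\fm_{g,1}(k)=\frac{\beta^k}{k}+O(\sigma^k),
\end{equation*}
together with a version for each irreducible representation of the
symplectic group. The main term comes from pushing the boundary around
the surface. To pass from one surface to the other, one needs to know
that $\fm_{g,1}$ acts faithfully on $\fp$ in degrees at least $3$.
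This kind of injectivity is known (see \cite{mss}, and
\cite{takao,hm} in connection with Oda's conjecture), and by itself it
gives the main term with a relative error $O(1/k)$. We include a short
direct proof in section \ref{pushing}.

We do not compute the ranks exactly, and for closed surfaces we only
locate the growth rate, between $\beta$ and the analogous number in
genus $g-1$. The article ends with two conjectures.

\section{General setting and notations}

Vector spaces are over $\QQ$. The component of degree $k$ of a graded
space $E$ is denoted by $E(k)$ and always has finite dimension. The
\textbf{growth rate} of $E$ is $\limsup_k(\dim E(k))^{1/k}$. We write
$\widehat{E}$ for the product of all $E(k)$.

Let us fix $g\geq 2$. Constants may depend on $g$. The number
$\beta=\beta_g=g+\sqrt{g^2-1}$ satisfies
\begin{equation}
  \label{eq_beta}
  \beta^2+1=2g\beta.
\end{equation}

Let $H$ be a vector space with a symplectic form $u\cdot v$ and a
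symplectic basis $a_1,b_1,\dots,a_g,b_g$, where $a_i\cdot b_i=1$. Let
$T$ be the tensor algebra on $H$ and $L\subset T$ the free Lie
algebra. Let
\begin{equation*}
  \omega=\sum_{i=1}^g[a_i,b_i].
\end{equation*}
We denote by $\fp$ the quotient of $L$ by the Lie ideal generated by
$\omega$. Its enveloping algebra is $A=T/I$, where $I$ is the
two-sided ideal generated by $\omega$.

Let $\fh$ be the graded Lie algebra of derivations of $L$ of positive
degree that vanish on $\omega$. They extend to derivations of $T$. Let
$\der^+\fp$ be the graded Lie algebra of derivations of $\fp$ of
positive degree, and let $\fo$ be its quotient by the inner
derivations. There are morphisms
\begin{equation*}
  \fh\longrightarrow\der^+\fp\longrightarrow\fo,
\end{equation*}
which commute with the action of $\Sp(H)$.

\smallskip

Let $\MM_{g,1}$ and $\MM_g$ be the mapping class groups of the
oriented surface of genus $g$ with one boundary component and of the
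closed surface obtained by gluing a disc. Let $F$ and $\pi$ be the
fundamental groups of these surfaces, and let $\Gamma_k$ denote the
lower central series. The graded Lie ring of $\pi$ is torsion-free and
becomes $\fp$ after tensoring with $\QQ$ \cite{labute}.

The \textbf{Johnson filtration} is defined as follows. The subgroup
$\MM_{g,1}(k)$ is the kernel of the action on $F/\Gamma_{k+1}F$, and
$\MM_g(k)$ is the kernel of the morphism to
$\out(\pi/\Gamma_{k+1}\pi)$. The formula $x\mapsto\varphi(x)x^{-1}$
associates a derivation of degree $k$ with an element $\varphi$ of
these subgroups. This defines the Johnson homomorphisms
\begin{equation*}
  \tau_k:\MM_{g,1}(k)\longrightarrow\fh(k)
  \qquad\text{and}\qquad
  \tau_k:\MM_g(k)\longrightarrow\fo(k).
\end{equation*}
We will use their standard properties, for which one may see
\cite{morita,asada,kuno}. The kernel of $\tau_k$ is the next term of
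the filtration, and the image is a free abelian group. The images span
graded Lie subalgebras $\fm_{g,1}\subset\fh$ and $\fm_g\subset\fo$,
stable under $\Sp(H)$, in which the bracket is induced by the group
commutator. The dimension of their component of degree $k$ is the rank
of the $k$-th quotient of the filtration. The morphism from $\fh$ to
$\fo$ sends $\fm_{g,1}$ into $\fm_g$.

\section{The surface Lie algebra}

The results of this section are classical. We recall their proofs
because the same basis will be used in section \ref{pushing}.

Let us add to the letters $a_i,b_i$ a new letter $w$ of degree $2$. A
word in these letters is called \textbf{normal} if it has no factor
$a_1b_1$. Words are seen as elements of $T$ by sending $w$ to
$\omega$.

\begin{lemma}
  \label{basis}
  The normal words form a basis of $T$. Those containing $w$ form a
  basis of $I$, and the other ones give a basis of $A$.
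\end{lemma}
\begin{proof}
  Order words by degree, then lexicographically with $a_1$ as the
  greatest letter. The leading word of both $\omega-w$ and $\omega$ is
  $a_1b_1$, which does not overlap with itself. The diamond lemma
  \cite{bergman} gives the bases of $T$ and $A$. The words containing
  $w$ belong to $I$, and therefore form a basis of it.
\end{proof}

Let $X$ be the set of letters $a_i,b_i$ with $i\geq 2$. Inserting a
letter of $X$ anywhere in a normal word gives a normal word.

\begin{lemma}
  \label{commutant}
  Let $u$ be a linear combination of normal words of length $d$
  without $w$. If $u$ commutes with $x\in X$, in $T$ or in $A$, then
  $u$ is a multiple of $x^d$. If $d>0$ and $u$ commutes with two
  distinct letters of $X$, then $u=0$.
\end{lemma}
\begin{proof}
  Both $xu$ and $ux$ are computed by concatenation. Assume that $u$
  involves words other than $x^d$, and pick one of them that starts
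  with the greatest possible power of $x$. Its product by $x$ on the
  left appears in $xu$ and not in $ux$. This proves the first
  statement, and the second one follows.
\end{proof}

In particular, the centre of $\fp$ is trivial.

\smallskip

Let $K$ be the compact form of $\Sp(H)$, acting on the
complexifications of all our spaces. For $\gamma\in K$, the trace of
$\gamma$ on $H$ is a real number in $[-2g,2g]$. Let us write it as
$\xi+\xi^{-1}$ and define $S_k(\gamma)=\xi^k+\xi^{-k}$. One has
$|S_k(\gamma)|\leq 2\beta^k$.

\begin{proposition}
  \label{character}
  The character $\chi_k$ of $\fp(k)$ satisfies
  \begin{equation}
    \chi_k(\gamma)=\frac{S_k(\gamma)}{k}+O(\beta^{k/2}),
  \end{equation}
  uniformly on $K$. In particular, the dimension $p_k$ of $\fp(k)$ is
  $\beta^k/k+O(\beta^{k/2})$.
\end{proposition}
\begin{proof}
  For $k\geq 2$, consider the sequence
  \begin{equation*}
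    0\to A(k-2)\longrightarrow A(k-1)\otimes H\longrightarrow A(k)\to 0,
  \end{equation*}
  where $u\in A(k-2)$ is sent to $\sum_i(ua_i\otimes b_i-ub_i\otimes
  a_i)$. It is right exact by definition of $A$. Counting normal words
  gives $\dim A(k)=2g\dim A(k-1)-\dim A(k-2)$, so it is exact. The
  graded character of $A$ is therefore $1/((1-\xi t)(1-\xi^{-1}t))$.

  By the Poincar\'e-Birkhoff-Witt theorem, taking logarithms gives
  $S_j(\gamma)=\sum_{kd=j}k\chi_k(\gamma^d)$. By M\"obius inversion,
  one gets
  \begin{equation*}
    k\chi_k(\gamma)=\sum_{d|k}\mu(d)S_{k/d}(\gamma^d).
  \end{equation*}
  There are fewer than $k$ terms with $d\geq 2$, each bounded by
  $2\beta^{k/2}$.
\end{proof}

\section{Outer derivations}

We will need two properties of $\fo$. The first one comes from a
cancellation between leading terms.

\begin{proposition}
  \label{size_o}
  One has $\dim\fo(k)\sim(\beta^2-1)\beta^k/k^2$. In particular,
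  \begin{equation}
    \label{convergence}
    \sum_{k\geq 1}\dim\fo(k)\,\beta^{-k}<\infty.
  \end{equation}
\end{proposition}
\begin{proof}
  A derivation of $\fp$ of degree $k$ is the same as a linear map
  $f:H\to\fp(k+1)$ for which
  \begin{equation*}
    \sum_i\big([f(a_i),b_i]+[a_i,f(b_i)]\big)
  \end{equation*}
  vanishes. When $f$ varies, this expression takes all values in
  $\fp(k+2)$, because $H$ generates $\fp$. The centre of $\fp$ being
  trivial, one finds
  \begin{equation}
    \dim\fo(k)=2g\,p_{k+1}-p_{k+2}-p_k.
  \end{equation}
  By Prop. \ref{character} and \eqref{eq_beta}, this is equal to
  \begin{equation*}
    \beta^k\left(\frac{\beta^2}{(k+1)(k+2)}-\frac{1}{k(k+1)}\right)
    +O(\beta^{k/2}),
  \end{equation*}
  which implies the statement.
\end{proof}

\begin{lemma}
  \label{orbit}
  The $\Sp(H)$-module generated by an element of $\fo(k)$ has
  dimension at most $(k+3)^{4g^2}$.
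\end{lemma}
\begin{proof}
  As $H$ is self-dual, $\fo(k)$ is a subquotient of
  $H^{\otimes(k+2)}$. It is enough to consider an element $z$ of this
  tensor power. The map $s\mapsto s(z)$ is polynomial of degree $k+2$
  in the $4g^2$ matrix entries of $s$, and its image lies in the span
  of its coefficients.
\end{proof}

\section{Subalgebras with few generators}

For finitely many generators, the next statement follows from the
observation of Anick \cite{anick} recalled in the introduction. We
need to allow generators in all degrees.

\begin{proposition}
  \label{gap}
  Let $\fn$ be a positively graded Lie algebra, generated by a graded
  subspace $E$. Let $\alpha>1$. Assume that the growth rate of $E$ is
  strictly less than $\alpha$ and that
  \begin{equation*}
    \sum_{k\geq 1}\dim\fn(k)\,\alpha^{-k}<\infty.
  \end{equation*}
  Then the growth rate of $\fn$ is strictly less than $\alpha$.
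\end{proposition}
\begin{proof}
  Let $U$ be the enveloping algebra of $\fn$ and let $u_k=\dim U(k)$.
  One has
  \begin{equation*}
    \sum_{k\geq 0}u_kt^k=\prod_{k\geq 1}(1-t^k)^{-\dim\fn(k)}.
  \end{equation*}
  By hypothesis, this product converges at $t=1/\alpha$. One can
  therefore choose $N\geq 1$ such that
  \begin{equation}
    \label{tail}
    \sum_{k\geq N}u_k\alpha^{-k}<1.
  \end{equation}
  Let $R(t)$ be the polynomial $\sum_{k<N}u_kt^k$.

  Let us call \textbf{block} a product $e_1\cdots e_r$ of homogeneous
  elements of $E$ which has degree at least $N$, and such that
  $e_1\cdots e_{r-1}$ has degree less than $N$. Let $B(t)$ be the
  Hilbert series of the subspace of $U$ spanned by the blocks. We
  bound it in two ways.

  On the one hand, blocks are elements of $U$ of degree at least $N$.
  By \eqref{tail}, one has $B(1/\alpha)<1$. On the other hand, $B(t)$
  is bounded coefficientwise by $R(t)\sum_k\dim E(k)t^k$, so that its
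  radius of convergence is strictly greater than $1/\alpha$. By
  continuity, there exists $\sigma$ with $1<\sigma<\alpha$ and
  $B(1/\sigma)<1$.

  Reading from left to right, one can cut any product of homogeneous
  elements of $E$ into a sequence of blocks followed by a product of
  degree less than $N$. As these products span $U$, one gets
  \begin{equation*}
    \sum_{k\geq 0}u_k\sigma^{-k}\leq
    \frac{R(1/\sigma)}{1-B(1/\sigma)}<\infty.
  \end{equation*}
  Hence $\dim\fn(k)\leq u_k=O(\sigma^k)$.
\end{proof}

\section{Closed surfaces}
\label{closed}

\subsection{Finitely generated groups of automorphisms}

Consider the filtered automorphisms of $\widehat{\fp}$ that act on $H$
by an element of $\Sp(H)$. Each of them is uniquely the product of the
exponential of an element of the completion of $\der^+\fp$ by an
element of $\Sp(H)$. Their group, modulo the inner automorphisms
$\exp(\ad u)$, is therefore
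\begin{equation*}
  G=\exp(\widehat{\fo})\rtimes\Sp(H),
\end{equation*}
where the product in $\exp(\widehat{\fo})$ is given by the
Baker-Campbell-Hausdorff formula.

Let $G(k)$ be the subgroup of elements $\exp(Z)$ such that $Z$ has no
component of degree less than $k$. The component $Z_k\in\fo(k)$ will
be called the leading term of such an element. For a subgroup
$\Lambda$ of $G$, let $\fm_\Lambda(k)$ be the span of the leading
terms of the elements of $\Lambda\cap G(k)$.

\begin{theorem}
  \label{general}
  If $\Lambda$ is a finitely generated subgroup of $G$, then the
  growth rate of $\fm_\Lambda$ is strictly less than $\beta$.
\end{theorem}
\begin{proof}
  Let $\exp(Z^1)s_1,\dots,\exp(Z^r)s_r$ be generators of $\Lambda$,
  where $s_i\in\Sp(H)$. Let $E(k)$ be the $\Sp(H)$-module generated by
  the components $Z^1_k,\dots,Z^r_k$. By Lemma \ref{orbit}, the growth
  rate of $E$ is at most $1$.

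  Let $\fn$ be the Lie subalgebra of $\fo$ generated by $E$. By
  \eqref{convergence}, one can apply Prop. \ref{gap} with
  $\alpha=\beta$. The growth rate of $\fn$ is therefore strictly less
  than $\beta$.

  As $\fn$ is graded and stable under $\Sp(H)$, the set
  $\exp(\widehat{\fn})\rtimes\Sp(H)$ is a subgroup of $G$. It contains
  the generators of $\Lambda$, hence all of $\Lambda$. It follows that
  $\fm_\Lambda(k)\subset\fn(k)$ for every $k$.
\end{proof}

\subsection{The mapping class group}

Let $\rho_g$ be the growth rate of $\fm_g$.

\begin{theorem}
  \label{main}
  For every $g\geq 2$, one has $\rho_g<\beta_g$. The ratio
  $\dim\fm_g(k)/\dim\fo(k)$ therefore tends to $0$ exponentially fast.
\end{theorem}
\begin{proof}
  Recall that surface groups are $1$-formal: there is a filtered
  isomorphism from the Malcev Lie algebra of $\pi$ to $\widehat{\fp}$
  which induces the identity on the associated graded spaces. For
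  example, any symplectic expansion gives one \cite{massuyeau}. Let us
  fix such an isomorphism.

  The outer action on $\pi$ then defines a morphism from $\MM_g$ to
  $G$. Its image $\Lambda$ is finitely generated, because $\MM_g$ is
  \cite[Ch. 4]{primer}. An element $\varphi$ of $\MM_g(k)$ is
  represented by an automorphism of $\pi$ which is trivial modulo
  $\Gamma_{k+1}\pi$. Its image thus belongs to $G(k)$, with leading
  term $\tau_k(\varphi)$. So $\fm_g\subset\fm_\Lambda$, and one
  concludes by Th. \ref{general} and Prop. \ref{size_o}.
\end{proof}

From now on, we fix a number $\sigma$ such that
\begin{equation*}
  \max(\rho_g,\sqrt{\beta})<\sigma<\beta.
\end{equation*}

\begin{remark}
  For $g\geq 3$, the bound is effective. Indeed $\fm_g$ is then
  generated in degree $1$ \cite{hain}, so that the dimensions of the
  components of its enveloping algebra are submultiplicative. If $v_k$
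  is the coefficient of $t^k$ in $\prod_j(1-t^j)^{-\dim\fo(j)}$, this
  gives $\rho_g\leq v_k^{1/k}$ for every $k\geq 1$. By
  \eqref{convergence}, one has $v_k<\beta^k$ for large $k$.
\end{remark}

\subsection{Finite quotients}

Let $\ell$ be a prime number. Define $\pi^{(1)}=\pi$ and
$\pi^{(j+1)}=[\pi,\pi^{(j)}](\pi^{(j)})^\ell$, and let $Q_k$ be the
finite $\ell$-group $\pi/\pi^{(k+1)}$.

\begin{corollary}
  The logarithm of the order of the image of $\MM_g$ in $\out(Q_k)$ is
  $O(\sigma^k)$.
\end{corollary}
\begin{proof}
  The group $\MM_g(k)$ acts trivially, as
  $\Gamma_{k+1}\pi\subset\pi^{(k+1)}$. The image of $\MM_g(1)$ thus
  has a subnormal series with $h=\sum_{j<k}\dim\fm_g(j)$ cyclic
  quotients. The automorphisms of $Q_k$ that are trivial on $Q_1$ form
  an $\ell$-group of exponent dividing $\ell^k$, because those of
  $Q_{j+1}$ that are trivial on $Q_j$ have order dividing $\ell$.
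  Hence the image of $\MM_g(1)$ has order at most $\ell^{kh}$, and
  $kh=O(\sigma^k)$ by Th. \ref{main}.

  What remains is a finite quotient of $\Sp_{2g}(\ZZ)$, in which the
  $\ell^{k+1}$-th powers of all transvections are trivial. By a
  theorem of Mennicke \cite{mennicke}, for $g\geq 2$ these powers
  generate the congruence subgroup of level $\ell^{k+1}$. The order of
  this quotient is therefore at most $\ell^{4g^2(k+1)}$.
\end{proof}

\section{Point-pushing derivations}
\label{pushing}

We now compare $\fm_{g,1}$ with $\fm_g$.

\subsection{An ideal of the Johnson image}

For $v\in H$, let $E_v$ be the derivation of $T$ such that
$E_v(x)=(v\cdot x)\,\omega$ for $x\in H$. One checks on the symplectic
basis that
\begin{equation}
  \label{e_omega}
  E_v(\omega)=[v,\omega].
\end{equation}
Hence $P_v=\ad v-E_v$ belongs to $\fh(1)$, and it induces $\ad v$ on
$\fp$. It is the only element of $\fh(1)$ with this property, because
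the difference of two such elements is some $E_u$ that vanishes on
$\omega$, and \eqref{e_omega} then forces $u=0$.

Let $\Pi$ be the kernel of $\MM_{g,1}\to\MM_g$. Recall from
\cite[\S\,4.2]{primer} that there is a central extension
\begin{equation*}
  1\to\ZZ\longrightarrow\Pi\longrightarrow\pi\to 1,
\end{equation*}
such that an element of $\Pi$ acts on $\pi$ as the conjugation by its
image. The kernel is generated by the Dehn twist $\theta$ along the
boundary. This twist acts on $F$ as the conjugation by the boundary
loop, so that $\tau_2(\theta)=\pm\ad\omega\not=0$.

Let $\fq(k)$ be the span of $\tau_k(\Pi\cap\MM_{g,1}(k))$. As $\Pi$ is
a normal subgroup, $\fq$ is an ideal of $\fm_{g,1}$.

\begin{lemma}
  \label{ideal}
  The morphism $\fh\to\der^+\fp$ maps $\fq(k)$ onto $\ad\fp(k)$. It is
  injective on $\fq(k)$ for $k\geq 3$. All the derivations $P_v$
  belong to $\fq$.
\end{lemma}
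\begin{proof}
  Let $\varphi\in\Pi\cap\MM_{g,1}(k)$, with image $\gamma\in\pi$. Then
  $\gamma$ is central modulo $\Gamma_{k+1}\pi$. The graded Lie ring of
  $\pi$ has trivial centre, so $\gamma\in\Gamma_k\pi$, and
  $\tau_k(\varphi)$ induces on $\fp$ the inner derivation given by the
  class of $\gamma$. Every class is obtained, because $\Gamma_k\Pi$ is
  contained in $\MM_{g,1}(k)$ and maps onto $\Gamma_k\pi$. This proves
  the first statement, and the last one follows from the case $k=1$.

  Assume now that $k\geq 3$ and $\gamma\in\Gamma_{k+1}\pi$. Then
  $\varphi=\varphi'\theta^j$ with $\varphi'\in\Gamma_{k+1}\Pi$. It
  follows that $\theta^j\in\MM_{g,1}(3)$, hence $j=0$ and
  $\tau_k(\varphi)=0$. So $\tau_k(\varphi)$ only depends on the class
  of $\gamma$, and $\dim\fq(k)\leq p_k$. This gives the injectivity.
\end{proof}

\subsection{The centraliser}

\begin{proposition}
  \label{centraliser}
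  Let $k\geq 3$ and let $D\in\fh(k)$. If $D$ induces $0$ on $\fp$ and
  commutes with every $P_v$, then $D=0$.
\end{proposition}
\begin{proof}
  It is enough to show that $D$ vanishes on $X$, since one can then
  exchange the roles of $(a_1,b_1)$ and $(a_2,b_2)$. Let us assume the
  contrary. We use the basis of normal words, and proceed in four
  steps.

  \textsc{First Step.}

  Evaluating $[D,P_v]=0$ on $x\in H$ and using $D(\omega)=0$, one
  finds
  \begin{equation}
    \label{commute}
    E_v(D(x))=[x,D(v)].
  \end{equation}
  Let $v\in X$. Let $\delta_v$ be the operator on normal words that
  replaces one letter $w$ by $vw-wv$, in all possible ways. By
  \eqref{e_omega}, the operator $E_v-\delta_v$ replaces one occurrence
  of the letter dual to $v$ by $\pm w$, in all possible ways. Both
  operators only produce normal words. The first one preserves the
  number of letters $w$ and the second one increases it.

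  Let $m$ be the smallest number of letters $w$ in the words that
  appear in the elements $D(x)$ for $x\in X$. As $D(H)\subset I$, one
  has $m\geq 1$ by Lemma \ref{basis}. Let $y_x$ be the part of $D(x)$
  with $m$ letters $w$. Then \eqref{commute} gives
  \begin{equation}
    \label{reduced}
    \delta_v(y_x)=xy_v-y_vx\qquad\text{for all }x,v\in X.
  \end{equation}

  \textsc{Second Step.}

  Let us call head of a word the part before its first letter $w$, and
  tail the remaining part. Let $d$ be the greatest length of a head in
  the elements $y_x$. Write the part of $y_x$ with heads of length $d$
  as $\sum_\eta h_{x,\eta}\,\eta$, where $\eta$ runs over tails. The
  terms of \eqref{reduced} with heads of length $d+1$ give
  \begin{equation*}
    h_{x,\eta}\,v=x\,h_{v,\eta}.
  \end{equation*}
  For $v=x$, Lemma \ref{commutant} shows that
  $h_{x,\eta}=c_{x,\eta}x^d$ for some scalars $c_{x,\eta}$, which are
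  not all zero. For $v\not=x$, one gets
  $c_{x,\eta}x^dv=c_{v,\eta}xv^d$. This forces $d=1$ and
  $c_{x,\eta}=c_{v,\eta}$.

  Let $J$ be the span of the normal words that start with $w$. We have
  shown that
  \begin{equation*}
    y_x=[x,r]+y'_x,
  \end{equation*}
  where $y'_x\in J$, and where $r\in J$ is non-zero and does not
  depend on $x$.

  \textsc{Third Step.}

  Let $z_v=y_v-\delta_v(r)$. Both $y_v$ and $\delta_v(r)$ are equal to
  $vr$ modulo $J$, so $z_v\in J$. Equation \eqref{reduced} becomes
  $\delta_v(y'_x)=[x,z_v]$. Keeping only the words that do not start
  with $w$, one obtains
  \begin{equation*}
    v\,y'_x=x\,z_v.
  \end{equation*}
  For $x\not=v$, both sides must vanish. So all $y'_x$ and all $z_v$
  are zero, which means that
  \begin{equation}
    \label{inner}
    y_x=[x,r]\qquad\text{and}\qquad[v,r]-\delta_v(r)=0.
  \end{equation}

  The words of $r$ have the form $wu_1wu_2\cdots wu_m$, where the
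  $u_j$ do not contain $w$. The operator $\ad v-\delta_v$ sends such a
  word to
  \begin{equation*}
    \sum_{j=1}^m wu_1\cdots w[v,u_j]\cdots wu_m.
  \end{equation*}
  Fix $j$, and let $e$ be the greatest length of $u_j$ in the words of
  $r$. In the second equation of \eqref{inner}, the terms whose $j$-th
  factor has length $e+1$ all come from the $j$-th summand. So, when
  the other factors are fixed, the combination of the factors $u_j$ of
  length $e$ commutes with every $v\in X$. By Lemma \ref{commutant},
  one has $e=0$. Therefore $r=c\,w^m$ with $c\not=0$.

  \textsc{Fourth Step.}

  The degree of $D(x)$ is now $k+1=2m+1$. This implies that $m\geq 2$,
  and that no word of $D(x)$ has more than $m$ letters $w$. Hence
  $D(x)=c\,[x,\omega^m]$. For the coproduct of $T$ in which $H$ is
  primitive, the component of bidegree $(2,2m-1)$ of the coproduct of
  $D(x)$ is
  \begin{equation*}
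    c\,m\;\omega\otimes[x,\omega^{m-1}],
  \end{equation*}
  which is not zero. But $D(x)$ belongs to $L$ and is primitive. This
  is a contradiction.
\end{proof}

\begin{corollary}
  \label{kernel}
  For $k\geq 3$, there is an exact sequence of $\Sp(H)$-modules
  \begin{equation}
    0\to\fp(k)\longrightarrow\fm_{g,1}(k)\longrightarrow\fm_g(k),
  \end{equation}
  where the image of $\fp(k)$ is $\fq(k)$.
\end{corollary}
\begin{proof}
  By Lemma \ref{ideal}, the space $\fq(k)$ is contained in the kernel
  of the right arrow and is identified with $\fp(k)$. Let $D$ be in
  this kernel. After subtracting an element of $\fq(k)$, one can
  assume that $D$ induces $0$ on $\fp$. Then $[D,P_v]$ belongs to
  $\fq(k+1)$ and also induces $0$ on $\fp$. It vanishes by Lemma
  \ref{ideal}, and $D=0$ by Prop. \ref{centraliser}.
\end{proof}

\section{Surfaces with one boundary component}
\label{bordered}

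\begin{theorem}
  \label{ranks}
  For every $g\geq 2$, the rank of $\MM_{g,1}(k)/\MM_{g,1}(k+1)$ is
  \begin{equation}
    \frac{\beta^k}{k}+O(\sigma^k).
  \end{equation}
\end{theorem}
\begin{proof}
  By Corollary \ref{kernel}, this rank lies between $p_k$ and
  $p_k+\dim\fm_g(k)$ for $k\geq 3$. One concludes by Prop.
  \ref{character} and Th. \ref{main}.
\end{proof}

Let $W_\lambda$ be the irreducible representation of $\Sp(H)$ indexed
by a partition $\lambda$ with at most $g$ parts. Because of the action
of $-1$, it can only appear in degrees $k$ that have the parity of
$|\lambda|$.

\begin{theorem}
  There exists a constant $c_g>0$ with the following property. For
  every $\lambda$, when $k$ tends to infinity with the parity of
  $|\lambda|$, the multiplicity of $W_\lambda$ in $\fm_{g,1}(k)$ is
  equivalent to
  \begin{equation}
    c_g\,\dim W_\lambda\;\frac{\beta^k}{k^{1+g(2g+1)/2}}.
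  \end{equation}
\end{theorem}
\begin{proof}
  Let $\psi_\lambda$ be the character of $W_\lambda$, which is real on
  $K$. By Corollary \ref{kernel}, Th. \ref{main} and Prop.
  \ref{character}, the multiplicity is
  \begin{equation*}
    \frac{1}{k}\int_K S_k(\gamma)\psi_\lambda(\gamma)\,d\gamma
    +O(\sigma^k).
  \end{equation*}
  Outside small neighbourhoods of $1$ and $-1$, the function
  $|\tr\gamma|$ stays away from $2g$, so that $S_k$ is exponentially
  smaller than $\beta^k$. By the parity assumption, the two
  neighbourhoods give the same contribution.

  Near $1$, one has $S_k=\xi^k+O(1)$, where $\xi>1$ is a smooth
  function of $\tr\gamma$ with positive derivative. The trace has a
  non-degenerate maximum at $1$. So does $\xi$, with value $\beta$. As
  $K$ has dimension $g(2g+1)$, the method of Laplace shows that the
  integral is equivalent to
  $c_g\,\psi_\lambda(1)\,\beta^k\,k^{-g(2g+1)/2}$, where $c_g>0$ does
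  not depend on $\lambda$.
\end{proof}

\section{A lower bound and conjectures}

\begin{proposition}
  For $g\geq 3$, one has
  \begin{equation}
    \beta_{g-1}\leq\rho_g<\beta_g.
  \end{equation}
  In particular, the sequence $(\rho_g)_{g\geq 2}$ is strictly
  increasing and equivalent to $2g$.
\end{proposition}
\begin{proof}
  Extending mapping classes by the identity on the last handle gives
  an inclusion of $\fm_{g-1,1}$ in $\fm_{g,1}$, whose image consists
  of derivations that vanish on $a_g$ and $b_g$. Let $D$ be such a
  derivation, of degree $k\geq 3$, and assume that its image in
  $\fm_g$ is zero. By Corollary \ref{kernel}, it belongs to $\fq(k)$.
  It induces on $\fp$ a derivation $\ad u$, where $u$ commutes with
  $a_g$ and $b_g$. Then $u=0$ by Lemma \ref{commutant}, and $D=0$ by
  Lemma \ref{ideal}.

  Hence $\dim\fm_g(k)\geq\dim\fm_{g-1,1}(k)$ for $k\geq 3$. The lower
  bound follows from Th. \ref{ranks} in genus $g-1$, and the upper
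  bound is Th. \ref{main}.
\end{proof}

The lower bound only uses mapping classes that avoid a whole handle,
and we do not expect it to be sharp.

\begin{conjecture}
  The difference $\beta_g-\rho_g$ tends to $0$ when $g$ tends to
  infinity.
\end{conjecture}

For $g\geq 3$, the theorem of Hain \cite{hain} says that $\fm_g$ is a
quotient of the graded Lie algebra associated with the lower central
series of the Torelli group $\MM_g(1)$. Our method gives no bound on
the kernel.

\begin{conjecture}
  For $g\geq 3$, the growth rate of the graded Lie algebra of the
  Torelli group is also strictly less than $\beta_g$.
\end{conjecture}

By Prop. \ref{gap}, it would be enough to prove that the Hilbert
series of this Lie algebra converges at $1/\beta_g$.

\begin{remark}
  The relation $\omega$ is essential in all of this. For a free Lie
  algebra of rank $n\geq 2$, the outer derivations of degree $k$ form
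  a space of dimension equivalent to $(n^2-1)n^k/k$. The analogue of
  the series \eqref{convergence} diverges, and one obtains nothing
  about the outer automorphisms of free groups.
\end{remark}

\end{document}
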